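\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\hgt}{ht}

\title{A bandwidth theorem for edge-weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove weighted versions of the approximate P\'osa--Seymour theorem and of the bandwidth theorem. Let $r\ge2$, $t\in[0,1)$ and $\mu>0$, and let $G$ be a large complete graph on $n$ vertices with edge weights in $[0,1]$ and minimum weighted degree at least $(\frac1r+(1-\frac1r)t+\mu)n$. Then $V(G)$ has a cyclic ordering in which every $r$ consecutive vertices span weight more than $\binom r2t$. Moreover, every $r$-colorable graph on $n$ vertices with bounded degree and sublinear bandwidth embeds into $G$ so that all its copies of $K_r$ have weight more than $\binom r2t$. The degree condition is asymptotically best possible. It is the condition that Balogh, Kemkes, Lee and Young conjectured for the special case of $K_r$-factors.
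\end{abstract}

\section{Introduction}

The $k$th \textit{power} of a cycle is obtained by joining every two vertices at distance at most $k$. A graph has \textit{bandwidth} at most $b$ if its vertices can be ordered $v_1,\dots,v_n$ so that $|i-j|\le b$ for every edge $v_iv_j$. The theory of spanning subgraphs at minimum degree about $(1-\frac1r)n$ developed in three stages. Hajnal and Szemer\'edi~\cite{HS} proved that this degree forces a $K_r$-factor when $r$ divides $n$. P\'osa (for $r=3$) and Seymour conjectured that it forces the $(r-1)$th power of a Hamilton cycle. Koml\'os, S\'ark\"ozy and Szemer\'edi proved this first approximately~\cite{KSS1} and then exactly for large $n$~\cite{KSS2}. Finally, B\"ottcher, Schacht and Taraz settled the following conjecture of Bollob\'as and Koml\'os.

\begin{theorem}[Bandwidth theorem~\cite{BST}]\label{thm:BST}
For all $r,\Delta\in\mathbb N$ and $\mu>0$ there is $\beta>0$ such that the following holds for sufficiently large $n$. Every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1r+\mu)n$ contains every $r$-colorable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
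\end{theorem}

For edge-weighted graphs, research has concentrated on the first stage. In this paper we carry out the second and the third.

\subsection{Weighted P\'osa--Seymour and bandwidth theorems}

A \textit{weighted graph} is a graph $G$ with a function $w:E(G)\to[0,1]$. Its \textit{minimum weighted degree} is $\delta^w(G):=\min_v\sum_{uv\in E(G)}w(uv)$. A copy of $K_r$ is \textit{$t$-heavy} if its total weight exceeds $\binom r2t$. Balogh, Kemkes, Lee and Young proposed the following analogue of the Hajnal--Szemer\'edi theorem.

\begin{conjecture}[\cite{BKLY}]\label{conj}
Let $r\ge2$, $t\in(0,1)$ and $\mu>0$, and let $n$ be a sufficiently large multiple of $r$. Then every $n$-vertex weighted complete graph $G$ with
\begin{equation}\label{eq:deg}
\delta^w(G)\ge\Big(\frac1r+\Big(1-\frac1r\Big)t+\mu\Big)n
\end{equation}
has a $K_r$-factor consisting of $t$-heavy cliques.
\end{conjecture}

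The case $r=2$ and the case of small $t$ are proved in~\cite{BKLY}. The case $r=3$ is due to Balogh, Molla and Sharifzadeh~\cite{BMS}, and the case $r=4$ to Sun, Wei and Yang~\cite{SWY}. In a factor, each vertex has to lie in only one heavy clique. Our main result shows that, for every $r$, condition \eqref{eq:deg} forces a whole system of overlapping cliques to be heavy at once.

\begin{theorem}[Main theorem]\label{thm:main}
For all integers $r\ge2$, $\Delta\ge1$ and all $\mu>0$ there is $\beta>0$ such that the following holds for sufficiently large $n$ and all $t\in[0,1)$. Let $G$ be an $n$-vertex weighted complete graph satisfying \eqref{eq:deg}. Let $H$ be an $r$-colorable $n$-vertex graph with $\Delta(H)\le\Delta$ and bandwidth at most $\beta n$. Then there is a bijection $\varphi:V(H)\to V(G)$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item every copy of $K_r$ in $H$ is mapped to a $t$-heavy clique;
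\item every edge of $H$ is mapped to an edge of weight more than $1-(r-1)(1-t)$.
\end{enumerate}
The same holds if the proper coloring of $H$ uses an extra color $0$, provided that this color occurs only among the first $\beta n$ vertices of the bandwidth ordering.
\end{theorem}

The extra color allows us to treat powers of cycles of every large length.

\begin{theorem}[Weighted P\'osa--Seymour theorem]\label{thm:PS}
Let $r\ge2$, $t\in[0,1)$ and $\mu>0$, and let $n$ be sufficiently large. Then every $n$-vertex weighted complete graph satisfying \eqref{eq:deg} has a cyclic ordering of its vertices in which every $r$ consecutive vertices form a $t$-heavy clique.
\end{theorem}

Cutting this ordering into intervals gives the factor in Conjecture~\ref{conj}. For another example, planar graphs of bounded degree have sublinear bandwidth~\cite{BPTW}. So weighted degree $(\frac{1+2t}3+\mu)n$ forces every spanning $3$-colorable plane triangulation of bounded degree, with all faces $t$-heavy.

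Property (ii) removes the need for $G$ to be complete. Giving weight $0$ to the non-edges and replacing $t$ by $\max\{t,1-\frac1{r-1}\}$, we obtain the following. Its case $w\equiv1$, $t=0$ is Theorem~\ref{thm:BST}.

\begin{corollary}\label{cor}
Let $r,\Delta,\mu,n,t$ and $H$ be as in Theorem~\ref{thm:main}. Every $n$-vertex weighted graph $G$ with
\[
\delta^w(G)\ge\Big(\max\Big\{1-\frac1r,\ \frac1r+\Big(1-\frac1r\Big)t\Big\}+\mu\Big)n
\]
contains a copy of $H$ in which every $K_r$ is $t$-heavy.
\end{corollary}

Three examples show that these results are asymptotically sharp. In each of them the unspecified weights equal $1$, and $\delta^w(G)=(\frac1r+(1-\frac1r)t)n-O(1)$.
\begin{enumerate}[label=(\alph*)]
\item (From~\cite{BKLY}.) Take a set $A$ of $\lceil n/r\rceil-1$ vertices, and give weight $t$ to all edges that avoid $A$. Every $t$-heavy $K_r$ meets $A$. In a cyclic ordering, however, $A$ meets at most $r|A|<n$ of the $n$ intervals of length $r$.
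\item Suppose that $1-(r-1)(1-t)\ge0$, and give this weight to all edges inside a set of $\lfloor n/r\rfloor+1$ vertices. Every $(r-1)$th power of a Hamilton cycle uses one of these edges. So (ii) alone requires \eqref{eq:deg}.
\item Suppose that $r$ is even, $t\ge\frac12$ and $2r$ divides $n$. Split the vertices into two halves, and give weight $1-2(1-\frac1r)(1-t)$ to the edges between them. Every cyclic ordering has $r$ consecutive vertices with $r/2$ in each half, and these span weight exactly $\binom r2t$.
\end{enumerate}
The graph in (c) has a $K_r$-factor in which every edge has weight $1$. Thus Theorem~\ref{thm:PS} faces an obstruction that does not exist for factors, and it occurs at the same threshold.

\medskip
\noindent\textbf{Related work.}
Lang and Sanhueza-Matamala~\cite{LSM} showed that embedding theorems of this kind for graphs follow from robust forms of three properties of a family of cliques: a perfect fractional matching, tight connectivity and aperiodicity. We follow this point of view. Weighted graphs include multigraphs of bounded multiplicity, and clique tilings in multigraphs of multiplicity two were studied by Czygrinow, DeBiasio, Molla and Treglown~\cite{CDMT}. Theorem~\ref{thm:PS} says that the $r$-uniform hypergraph of heavy cliques has a tight Hamilton cycle. It does not follow from the codegree theorem of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, since a set of $r-1$ vertices may lie in no heavy clique. For recent extensions of the Hajnal--Szemer\'edi theorem in other directions, see~\cite{DHLP,LY}.

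\medskip
\noindent\textbf{Notation.}
We write $[k]=\{1,\dots,k\}$, $S+x=S\cup\{x\}$ and $S-x=S\setminus\{x\}$. The set of vertices of $H$ with a neighbor in $W$ is $N_H(W)$. The notation $a=b\pm c$ means $|a-b|\le c$. In a hierarchy such as $\alpha\ll\beta\ll\gamma$, the constants are chosen from right to left, each sufficiently small in terms of the earlier ones. The \textit{deficiency} of an edge $e$ is $1-w(e)$.

\subsection{Proof overviews}

We pass to a reduced graph and rescale the deficiencies into \textit{costs} that average at most $1$ at each vertex. An $r$-set is \textit{cheap} if its total cost is at most $r^2/2$ and each of its pairs costs at most $r$. Cheap sets correspond to cliques with properties (i) and (ii).

\medskip
\noindent\textbf{Fractional cover.}
The cheap sets have a perfect fractional matching. In a largest fractional matching of least cost, a vertex with spare capacity must be expensive for every set in use. Then the spare capacities satisfy the degree condition themselves, so they support another cheap set. The exchange step used here extends an idea from~\cite{CDMT,T}.

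\medskip
\noindent\textbf{Connecting.}
The heart of the paper is that any cheap set can be turned into any other by replacing one vertex at a time, through cheap sets only. By example (c), the bound $r^2/2$ leaves no room here. The usual induction with common neighbors passes through sets of cost up to $2+3+\dots+r$, which is too much for every $r\ge3$. We use a discrete mountain pass argument instead. We give a height to the sets of sizes $r-1$ and $r$ and delete them from the highest down. We show that no deletion above height $r^2/2$ disconnects the remaining sets.

\medskip
\noindent\textbf{Embedding.}
Given these two facts, we follow the scheme of~\cite{BST}: we prepare $G$, prepare $H$, and apply the blow-up lemma. As in~\cite{SWY}, the weights are handled by the multicolored regularity lemma.

\medskip
\noindent\textbf{Organization.}
Section 2 states four lemmas, deduces the theorems and collects tools. Sections 3 and 4 prove the two lemmas on cheap sets. Section 5 uses them to prove the lemmas for $G$ and for $H$.

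\section{Proof of Theorem~\ref{thm:main} and Preliminaries}

\subsection{Proof of Theorem~\ref{thm:main}}

The integer $r\ge2$ is fixed from now on.

\begin{defn}[Costs]
A \textit{cost function} on a finite set $X$ is a symmetric function $u:X\times X\to[0,\infty)$ with $u(x,x)>r$ for all $x$. For $S\subseteq X$ and $z\in X$, put $u(z,S):=\sum_{x\in S}u(z,x)$, and let $u(S)$ be the sum of $u(x,y)$ over all $2$-subsets $\{x,y\}$ of $S$. The set $S$ is \textit{admissible} if $u(x,y)\le r$ for all distinct $x,y\in S$. A \textit{cheap set} is an admissible $r$-set $Q$ with $u(Q)\le r^2/2$. A \textit{cheap tuple} is an ordering of a cheap set.

A \textit{cost system} is a triple $(X,u,\pi)$, where $u$ is a cost function on $X$ and $\pi$ is a positive probability distribution on $X$ with
\[
\sum_{z\in X}\pi(z)u(x,z)\le1\quad\text{for every }x\in X.
\]
\end{defn}

\begin{lemma}[Fractional cover]\label{lem:frac}
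In every cost system there are weights $\omega(Q)\ge0$ on the cheap sets such that $\sum_{Q\ni x}\omega(Q)=\pi(x)$ for every $x\in X$.
\end{lemma}

\begin{lemma}[Connecting lemma]\label{lem:conn}
In every cost system, any two cheap tuples are joined by a sequence of cheap tuples in which consecutive terms differ in one coordinate.
\end{lemma}

These two results yield the next two lemmas. Regular pairs are defined in Section~\ref{sec:reg}.

\begin{lemma}[Lemma for $G$]\label{lem:G}
Let $\frac1n\ll\frac1K\ll\eps\ll d\ll\mu,\frac1r$, and let $t$ and $G$ be as in Theorem~\ref{thm:main}. Then there are $k\le K$, a partition $V(G)=V_1\cup\dots\cup V_k$, a spanning subgraph $G'\subseteq G$, a cost function $u$ on $[k]$ and a partition $\M$ of $[k]$ into cheap sets such that:
\begin{enumerate}[label=\rm(G\arabic*)]
\item\label{G1} $|V_i|=(1\pm\eps)n/k$ and $\sum_{j\in[k]}u(i,j)\le(1-\mu/5)k$ for every $i\in[k]$;
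\item\label{G2} if $u(i,j)\le r$, then $(V_i,V_j)$ is $(\eps,d)$-regular in $G'$, and it is $(\eps,d)$-super-regular if also $i,j$ lie in the same member of $\M$;
\item\label{G3} every edge of $G'$ has weight more than $1-(r-1)(1-t)$, and for each cheap set $Q$, every $K_r$ in $G'$ with one vertex in each $V_i$, $i\in Q$, is $t$-heavy.
\end{enumerate}
\end{lemma}

\begin{lemma}[Lemma for $H$]\label{lem:H}
Let $\frac1n\ll\beta\ll\frac1K\ll\eps\ll\gamma\ll\mu,\frac1r,\frac1\Delta$. Let $k,V_1,\dots,V_k,u,\M$ be as in Lemma~\ref{lem:G}, and let $H$ be as in Theorem~\ref{thm:main}, possibly with the extra color. Then there are a map $\psi:V(H)\to[k]$ and a set $W\subseteq V(H)$ such that:
\begin{enumerate}[label=\rm(H\arabic*)]
\item\label{H1} $|\psi^{-1}(i)|=|V_i|$ for every $i\in[k]$;
\item\label{H2} every clique of $H$ with at most $r$ vertices is mapped injectively into a cheap set;
\item\label{H3} every edge of $H-W$ is mapped into a member of $\M$;
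\item\label{H4} $|\psi^{-1}(i)\cap(W\cup N_H(W))|\le2\gamma n/k$ for every $i\in[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Choose
\[
\tfrac1n\ll\beta\ll\tfrac1K\ll\eps\ll\gamma\ll d\ll\mu,\tfrac1r,\tfrac1\Delta
\]
and apply Lemmas~\ref{lem:G} and~\ref{lem:H}. By \ref{G3} and \ref{H2}, it suffices to embed $H$ into $G'$ so that each vertex $x$ goes to $V_{\psi(x)}$. By \ref{G2} and \ref{H2}, every edge of $H$ is assigned to an $(\eps,d)$-regular pair.

We first embed $W$, one vertex at a time. For an unembedded vertex $y$ of $H$, let $C(y)$ be the set of vertices of $V_{\psi(y)}$ that are adjacent in $G'$ to the images of all embedded neighbors of $y$. We maintain $|C(y)|\ge(d/2)^j|V_{\psi(y)}|$, where $j$ is the number of these neighbors. Suppose that $x\in W$ is next. By Fact~\ref{fact:reg}(1), at most $\Delta\eps|V_{\psi(x)}|$ choices for its image would violate this bound. By \ref{H4}, at most $3\gamma|V_{\psi(x)}|$ vertices of $V_{\psi(x)}$ are already used. As $(d/2)^\Delta>\Delta\eps+3\gamma$, there is a suitable image in $C(x)$.

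Now delete the used vertices from all sets $V_i$ and $C(y)$. The pairs within each $Q\in\M$ remain $(2\eps,d/2)$-super-regular, and each $y\notin W$ keeps at least $\frac12(d/2)^\Delta|V_{\psi(y)}|$ vertices in $C(y)$. For each $Q\in\M$ we apply Theorem~\ref{thm:blow} to $H[\psi^{-1}(Q)\setminus W]$, restricting each $y\in N_H(W)$ to $C(y)$. The class sizes agree by \ref{H1}, and there are few enough restricted vertices by \ref{H4}. By \ref{H3}, these embeddings and the embedding of $W$ together form an embedding of $H$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:PS}}]
Let $H$ be the $(r-1)$th power of the cycle $v_1\cdots v_n$, and write $n=qr+s$ with $0\le s<r$. Color the cycle with $s$ runs $0,1,\dots,r$ followed by $q-s$ runs $1,\dots,r$. This is a proper coloring of $H$. The ordering $v_1,v_n,v_2,v_{n-1},\dots$ has bandwidth at most $2r$, and color $0$ occurs only among its first $2r(r+1)$ vertices. Since $\Delta(H)=2r-2$, Theorem~\ref{thm:main} applies.
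\end{proof}

\subsection{Multicolored regularity}\label{sec:reg}

For disjoint vertex sets $A,B$ in a graph, let $d(A,B):=e(A,B)/(|A||B|)$. The pair $(A,B)$ is \textit{$\eps$-regular} if $d(A',B')=d(A,B)\pm\eps$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. It is \textit{$(\eps,d)$-regular} if also $d(A,B)\ge d$. It is \textit{$(\eps,d)$-super-regular} if in addition every vertex is adjacent to at least a $d$-proportion of the opposite set. We use the following standard facts (see~\cite{BST,KS}).

\begin{fact}\label{fact:reg}
Let $(A,B)$ be $(\eps,d)$-regular.
\begin{enumerate}[label=(\arabic*)]
\item If $B'\subseteq B$ and $|B'|\ge\eps|B|$, then at most $\eps|A|$ vertices of $A$ have fewer than $(d-\eps)|B'|$ neighbors in $B'$.
\item If $\eps<\eta\le\frac12$, then subsets of $A$ and $B$ of relative size at least $\eta$ form an $(\eps/\eta,d-\eps)$-regular pair.
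\item Let $\eps,\eta\ll\eps'$. If we add or delete at most an $\eta$-proportion of vertices on each side, with arbitrary edges at the new vertices, then the resulting pair is $(\eps',d-\eps')$-regular.
\end{enumerate}
\end{fact}

\begin{theorem}[Multicolored regularity lemma, see~\cite{KS}]\label{thm:reg}
For all $\eps>0$ and $p\in\mathbb N$ there is $M$ such that every $p$-edge-colored complete graph on $n\ge M$ vertices has a vertex partition $C_0,C_1,\dots,C_\ell$ with the following properties: $1/\eps\le\ell\le M$, $|C_0|\le\eps n$, $|C_1|=\dots=|C_\ell|$, and all but at most $\eps\ell^2$ pairs $(C_i,C_j)$ with $1\le i<j\le\ell$ are $\eps$-regular in every color.
\end{theorem}

We need the blow-up lemma with image restrictions; see~\cite{BST} for this form.

\begin{theorem}[Blow-up lemma~\cite{KSS0}]\label{thm:blow}
For all $d,c>0$ and $r,\Delta\in\mathbb N$ there are $\eps,\alpha>0$ such that the following holds. Let $V_1,\dots,V_r$ be disjoint sets, with sizes between $m$ and $2m$, that are pairwise $(\eps,d)$-super-regular in a graph $G$. Let $F$ be an $r$-partite graph with $\Delta(F)\le\Delta$ and classes $X_1,\dots,X_r$, where $|X_i|=|V_i|$. Suppose that at most $\alpha m$ vertices $y$ of each $X_i$ are given a set $C(y)\subseteq V_i$ with $|C(y)|\ge c|V_i|$. Then $F$ embeds into $G$ so that each $X_i$ goes to $V_i$ and each such $y$ goes into $C(y)$.
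\end{theorem}

\subsection{Exchanges in cheap sets}

We will often use the following observation without comment. If $S$ is admissible and $u(z,S)\le r$, then $z\notin S$ and $S+z$ is admissible.

\begin{prop}\label{prop:avg}
Let $(X,u,\pi)$ be a cost system.
\begin{enumerate}[label=\rm(\arabic*)]
\item For every $S\subseteq X$ we have $\sum_z\pi(z)u(z,S)\le|S|$. In particular, $u(z,S)\le|S|$ for some $z\in X$.
\item There is an $(r+1)$-set $Z\subseteq X$ all of whose $r$-subsets are cheap.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows by summing the defining inequality over $x\in S$. For (2), note that $\pi(x)u(x,x)\le1$ gives $\pi(x)<1/r$, so $|X|>r$. Let $Z$ be an $(r+1)$-set with $u(Z)$ minimum. For $x\in Z$, part (1) gives $z\notin Z-x$ with $u(z,Z-x)\le r$. By minimality, $u(x,Z-x)\le r$. Hence $Z$ is admissible, and each of its $r$-subsets $Q$ satisfies $2u(Q)\le r\cdot r$.
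\end{proof}

\begin{prop}\label{prop:exch}
Let $u$ be any cost function, let $Q$ be cheap, and suppose that $u(z,Q)\le r$. Then either all $r$-subsets of $Q+z$ are cheap, or there is $x\in Q$ such that $Q-x+z$ is cheap and $u(Q-x+z)<u(Q)$.
\end{prop}
\begin{proof}
The set $Z:=Q+z$ is admissible. If $u(x,Z-x)\le r$ for all $x\in Z$, then all its $r$-subsets are cheap, as above. Otherwise $u(x,Z-x)>r$ for some $x\in Q$, and then
$u(Z-x)=u(Q)+u(z,Q)-u(x,Z-x)<u(Q)$.
\end{proof}

\section{Fractional cover}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:frac}}]
Consider the weightings $\omega\ge0$ of the cheap sets for which the \textit{spare capacity}
\[
\sigma(x):=\pi(x)-\sum_{Q\ni x}\omega(Q)
\]
is non-negative for all $x$. They form a non-empty compact set. Choose one that maximizes $\sum_Q\omega(Q)$ and, subject to this, minimizes $\sum_Q\omega(Q)u(Q)$. Let $L:=\{x:\sigma(x)>0\}$ and $s:=\sum_x\sigma(x)$. Suppose for a contradiction that $s>0$.

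\begin{claim}
If $z\in L$ and $\omega(Q)>0$, then $u(z,Q)>r$.
\end{claim}
\begin{proof}
Otherwise Proposition~\ref{prop:exch} applies. Let $\tau>0$ be small. If all $r$-subsets of $Q+z$ are cheap, subtract $r\tau$ from $\omega(Q)$ and then add $\tau$ to each of these $r+1$ subsets. This changes $\sigma$ only at $z$ and increases the total weight. In the other case, move weight $\tau$ from $Q$ to $Q-x+z$. This keeps the total weight and decreases the total cost. Both contradict the choice of $\omega$.
\end{proof}

By the claim, every $z\in L$ satisfies
\[
\sum_x(\pi(x)-\sigma(x))u(z,x)=\sum_Q\omega(Q)u(z,Q)\ge r\sum_Q\omega(Q)=1-s,
\]
and therefore $\sum_x\sigma(x)u(z,x)\le s$. So $(L,u,\sigma/s)$ is a cost system. By Proposition~\ref{prop:avg}(2), $L$ contains a cheap set. We can increase the weight of this set, a contradiction.
\end{proof}

\section{Connecting cheap sets}

Throughout this section we fix a cost system $(X,u,\pi)$.

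\subsection{Heights and shortcuts}

\begin{defn}
Let $\Gamma$ be the graph whose nodes are the admissible sets of sizes $r$ and $r-1$. The \textit{height} of a node is
\[
\hgt(Q):=u(Q)\ \text{ if }|Q|=r,\qquad \hgt(S):=u(S)+r-1\ \text{ if }|S|=r-1.
\]
Each $r$-set is joined to its $(r-1)$-subsets. In addition, two $(r-1)$-sets are joined by an edge, called a \textit{shortcut}, if they share $r-2$ elements and both have height at most $r^2/2-1$. We write $\Gamma_{\le h}$ and $\Gamma_{<h}$ for the subgraphs induced by the nodes of height at most $h$ and less than $h$, respectively.
\end{defn}

The height of an $(r-1)$-set is the bound that averaging gives for the cost of its best extension. Without a restriction on heights, connectivity follows from the usual common neighbor argument.

\begin{lemma}\label{lem:top}
The graph $\Gamma$ is connected.
\end{lemma}
\begin{proof}
We show by induction on $j\in[r]$ that any two admissible $j$-sets are joined by a sequence of admissible $j$-sets in which consecutive terms share at least $j-1$ elements. The case $j=1$ is trivial. Let $j<r$ and take two admissible $(j+1)$-sets. Choose a $j$-subset of each, and join these by such a sequence $S_0,\dots,S_m$. By Proposition~\ref{prop:avg}(1), there are $z_i$ with $u(z_i,S_{i-1}\cup S_i)\le j+1\le r$. Inserting
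\[
S_0+z_1,\ S_1+z_1,\ S_1+z_2,\ S_2+z_2,\ \dots,\ S_m+z_m
\]
between the two given sets completes the induction.

The case $j=r$ shows that all $r$-sets lie in one component of $\Gamma$. By Proposition~\ref{prop:avg}(1), each admissible $(r-1)$-set is contained in one of them.
\end{proof}

The main step is the following.

\begin{lemma}[Mountain pass]\label{lem:pass}
If $h>r^2/2$ and $\Gamma_{\le h}$ is connected, then $\Gamma_{<h}$ is connected.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:conn}}]
There are finitely many heights, so Lemmas~\ref{lem:top} and~\ref{lem:pass} show that $\Gamma_{\le r^2/2}$ is connected. Its $r$-sets are exactly the cheap sets. Take a path in it between two cheap sets. For each shortcut $SS'$ on the path, choose $z$ with $u(z,S\cup S')\le r$. As $u(S),u(S')\le r^2/2-r$, the sets $S+z$ and $S'+z$ are cheap, and they share $r-1$ elements. Insert them between $S$ and $S'$, and then omit all $(r-1)$-sets. We conclude that any cheap set can be turned into any other by replacing one element at a time, through cheap sets only.

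Hence every cheap tuple can be turned, one coordinate at a time, into some ordering of a fixed $r$-subset of the set $Z$ from Proposition~\ref{prop:avg}(2). Using the spare element of $Z$, we can transpose any two coordinates in three steps. So all orderings of this subset are joined to each other, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pass}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:pass}}]
Put $\eta:=h-r^2/2>0$. Call a node \textit{low} if its height is less than $h$. By a \textit{component} we always mean a component of $\Gamma_{<h}$. We first fix $r-2$ elements and let the other two vary.

\begin{claim}\label{cl:two}
Let $R$ be an admissible $(r-2)$-set and let $\theta:=h-u(R)-2(r-1)$. If $\theta\ge\eta/(r-1)$, then there is a low $(r-1)$-set containing $R$, and all such sets lie in one component.
\end{claim}
\begin{proof}
For $z\in X$ put $g(z):=r-1+\theta-u(z,R)$. By Proposition~\ref{prop:avg}(1),
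\begin{equation}\label{eq:mean}
\sum_z\pi(z)g(z)\ge1+\theta.
\end{equation}
If $z\notin R$ and $R+z$ is admissible, then $\hgt(R+z)=h-g(z)$. Let $Y$ be the set of such $z$ with $g(z)>0$. It is non-empty, as it contains every $z$ with $u(z,R)\le r-2$. For $x,z\in Y$, write $x\sim z$ if $R+x$ and $R+z$ lie in the same component. We must show that $\sim$ has only one class.

For distinct $x,z\in Y$ we have $u(R+x+z)=h+\theta-g(x)-g(z)+u(x,z)$. Therefore
\begin{equation}\label{eq:link}
x\sim z\quad\text{whenever}\quad u(x,z)\le r\ \text{ and }\ u(x,z)<g(x)+g(z)-\theta.
\end{equation}
Every class contains an element $z$ with $g(z)\ge\theta$. Indeed, given $x\in Y$, choose $z$ with $u(z,R+x)\le r-1$. Then $g(z)\ge\theta+u(x,z)$, so $z\in Y$, and $x\sim z$ by \eqref{eq:link}.

\medskip
\textbf{Case 1.} $\theta>1$.

Let $x,y\in Y$ be distinct with $g(x),g(y)\ge\theta$. Choose $z$ with $u(z,R+x+y)\le r$. Then $g(z)>u(x,z)+u(y,z)$, so $z\in Y$, and $x\sim z\sim y$ by \eqref{eq:link}. Hence there is only one class.

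\medskip
\textbf{Case 2.} $\theta\le1$.

Now $g(z)>0$ implies $u(z,R)<r$, so $Y=\{z\in X:g(z)>0\}$. Let $y$ maximize $g$ on $X$, let $B$ be its class, and suppose that $A:=Y\setminus B$ is non-empty. Let $x$ maximize $g$ on $A$. Then $g(x)\ge\theta$ and $1+\theta\le g(y)\le r-1+\theta$. The sets $R+x$ and $R+y$ are not joined by a shortcut, and $R+x$ is at least as high as $R+y$. So $h-g(x)>r^2/2-1$, that is, $g(x)<1+\eta$.

Put $s:=g(x)+g(y)$ and $m:=\min\{r,s-\theta\}$. For $z\in B$, \eqref{eq:link} gives
\[
u(x,z)\ge\min\{r,\ g(x)-\theta+g(z)\}\ge m\cdot\frac{g(z)}{g(y)},
\]
where we used $g(x)-\theta\ge0$ and $g(z)\le g(y)$. Since $\sum_z\pi(z)u(x,z)\le1$, it follows that $\sum_{z\in B}\pi(z)g(z)\le g(y)/m$. Exchanging the roles of $x$ and $y$ gives $\sum_{z\in A}\pi(z)g(z)\le g(x)/m$. As $g\le0$ outside $Y$, \eqref{eq:mean} yields
\[
1+\theta\le s/m.
\]
If $m=s-\theta$, then $m\ge g(y)>1$, so $s/m=1+\theta/m<1+\theta$. If $m=r$, then $s<r+\eta+\theta\le r(1+\theta)$, because $\eta\le(r-1)\theta$. Both are contradictions.
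\end{proof}

Next we examine the nodes of height exactly $h$. No shortcut is incident with such a node.

\begin{claim}\label{cl:Q}
Let $Q$ be an admissible $r$-set of height $h$. Then $Q$ has a low $(r-1)$-subset, and all its low $(r-1)$-subsets lie in one component.
\end{claim}
\begin{proof}
For $x\in Q$ put $g_x:=h-\hgt(Q-x)=u(x,Q-x)-(r-1)$. Then
\begin{equation}\label{eq:sum}
\sum_{x\in Q}g_x=2h-r(r-1)=r+2\eta,
\end{equation}
so some $Q-x$ is low. Suppose that the claim fails. Then we can partition $\{x:g_x>0\}$ into non-empty sets $I$ and $J$ with $|I|\ge|J|$, so that $Q-x$ and $Q-y$ lie in different components for all $x\in I$ and $y\in J$.

For such $x,y$ and $R=Q-x-y$, the number $\theta$ in Claim~\ref{cl:two} equals $g_x+g_y-u(x,y)$. Hence
\[
g_x+g_y<u(x,y)+\frac{\eta}{r-1}\qquad\text{for all }x\in I,\ y\in J.
\]
Fix $y\in J$ with $g_y$ maximum and sum over $x\in I$. Since $u(y,I)\le r-1+g_y$ and $|I|\le r-1$, we get
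\[
\sum_{x\in I}g_x+|I|g_y<r-1+g_y+\eta.
\]
On the other hand, \eqref{eq:sum} gives $\sum_{x\in I}g_x+|J|g_y\ge r+2\eta$. Subtracting,
\[
(|J|-|I|+1)\,g_y>1+\eta.
\]
Thus $|I|=|J|$ and $g_y>1+\eta$. We may now exchange the roles of $I$ and $J$ to find $x\in I$ with $g_x>1+\eta$. Then $Q-x$ and $Q-y$ both have height less than $r^2/2-1$. So they are joined by a shortcut, a contradiction.
\end{proof}

\begin{claim}\label{cl:S}
Let $S$ be an admissible $(r-1)$-set of height $h$. Then there is a component that contains an $(r-1)$-subset of every admissible $r$-set $Q\supseteq S$ with $\hgt(Q)\le h$.
\end{claim}
\begin{proof}
We have $2u(S)=2(h-r+1)=(r-1)^2+1+2\eta$. So some $x\in S$ satisfies
\[
u(x,S-x)\ge r-1+\frac{1+2\eta}{r-1}.
\]
Claim~\ref{cl:two} applies to $R:=S-x$, for which $\theta=u(x,S-x)-(r-1)$. Take the component that it provides. If $Q\supseteq S$ is as in the statement, then $u(x,Q-x)>r-1$, so $\hgt(Q-x)<\hgt(Q)\le h$. Thus $Q-x$ is a low set containing $R$.
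\end{proof}

We now label every node of $\Gamma_{\le h}$ with a component. A low node receives its own component, and a node of height $h$ receives the component given by Claim~\ref{cl:Q} or Claim~\ref{cl:S}. Every $r$-set then has the same label as each of its low $(r-1)$-subsets. By Claim~\ref{cl:S}, it also has the same label as each of its $(r-1)$-subsets of height $h$. Shortcuts join low nodes. So the label is constant along every edge of the connected graph $\Gamma_{\le h}$, and $\Gamma_{<h}$ has only one component.
\end{proof}

\section{Preparing $G$ and $H$}

\subsection{Proof of Lemma~\ref{lem:G}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:G}}]
Let $p:=\lceil20/\mu\rceil$ and choose $\frac1K\ll\eps_0\ll\eps_1\ll\eps$. Put
\[
\rho:=\Big(1-\frac1r\Big)(1-t)-\frac\mu2.
\]
By \eqref{eq:deg}, the deficiencies at each vertex sum to at most $(\rho-\mu/2)n$. In particular, $\mu/2\le\rho<1$. Note that
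\begin{equation}\label{eq:rho}
\rho r<(r-1)(1-t)\qquad\text{and}\qquad\frac{\rho r^2}2<\binom r2(1-t).
\end{equation}
Color each edge by its deficiency, rounded up to a multiple of $1/p$. For disjoint non-empty sets $A,B\subseteq V(G)$, let $a(A,B)$ be the smallest color whose density between $A$ and $B$ is at least $4d$. It exists, as there are only $p+1$ colors. The smaller colors have total density at most $4pd$, and $1/p+4pd\le\mu/10$. Hence
\begin{equation}\label{eq:a}
a(A,B)\le\frac1{|A||B|}\sum_{x\in A,\,y\in B}(1-w(xy))+\frac\mu{10}.
\end{equation}

\medskip
\noindent\textbf{Step 1: the cost function.}
Apply Theorem~\ref{thm:reg} with $\eps_0$. Discard each cluster that forms an irregular pair with more than a $\sqrt{\eps_0}$-proportion of the clusters. The remaining clusters $C_1,\dots,C_\ell$ cover all but at most $3\sqrt{\eps_0}\,n$ vertices. If $i\ne j$ and $(C_i,C_j)$ is $\eps_0$-regular in every color, set $u(i,j):=a(C_i,C_j)/\rho$. In all other cases set $u(i,j):=r/\rho>r$. By \eqref{eq:a},
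\[
\frac\rho\ell\sum_{j\in[\ell]}u(i,j)\le\frac{\rho-\mu/2}{1-3\sqrt{\eps_0}}+\frac\mu{10}+3r\sqrt{\eps_0}\le\rho-\frac\mu4.
\]
So the average cost at each $i$ is at most $1-\mu/4$. Whenever $u(i,j)\le r$, we put the edges of color $a(C_i,C_j)$ between $C_i$ and $C_j$ into $G'$.

\medskip
\noindent\textbf{Step 2: the partition $\M$.}
By Lemma~\ref{lem:frac} for the uniform distribution, there are weights $\omega\ge0$ on the cheap subsets of $[\ell]$ with $\sum_{Q\ni i}\omega(Q)=1$ for all $i$. Taking a basic solution of this linear system, we may assume that at most $\ell$ weights are non-zero.

Split each cluster into $L:=\lceil\eps_0^{-1/2}\rceil$ pieces of equal size $m'$, discarding fewer than $L$ of its vertices. For each cheap $Q$, form $\lfloor L\omega(Q)\rfloor$ groups, each consisting of one piece of every $C_i$ with $i\in Q$, and use no piece twice. At most $r\ell$ of the $L\ell$ pieces are unused, and we discard them. Index the other pieces by $[k]$ and let $\M$ be the set of groups.

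From now on $u$ denotes the cost function on $[k]$ that the pieces inherit from their clusters. The members of $\M$ are cheap, and the average cost at each $i\in[k]$ is at most $(1-\mu/4)/(1-r/L)\le1-\mu/5$. By Fact~\ref{fact:reg}(2), two pieces with $u(i,j)\le r$ form an $(\eps_1,3d)$-regular pair in $G'$.

Delete exactly $\lceil r\eps_1m'\rceil$ vertices from each piece, including all those with fewer than $2dm'$ neighbors in $G'$ in some other piece of the same group. This is possible by Fact~\ref{fact:reg}(1). We obtain sets $U_1,\dots,U_k$ of a common size $m$. Each of their vertices has at least $\frac32dm$ neighbors in every other set of its group. The set $U_0$ of all remaining vertices of $G$ has size at most $2r\eps_1n$.

\medskip
\noindent\textbf{Step 3: the remaining vertices.}
Delete all edges of $G'$ that meet $U_0$. For $v\in U_0$, extend $u$ to a cost function on $[k]\cup\{v\}$ by setting $u(v,i):=a(\{v\},U_i)/\rho$ and $u(v,v):=r/\rho$. By \eqref{eq:a}, the average of $u(v,i)$ over $i\in[k]$ is at most $1-\mu/4$. So at least a $\mu/4$-proportion of the sets $Q\in\M$ satisfy $u(v,Q)\le r$. By Proposition~\ref{prop:exch}, each such $Q$ contains an index $i$ for which $Q-i+v$ is cheap. We call these indices \textit{suitable} for $v$.

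Every $v\in U_0$ has at least $\mu k/(4r)$ suitable indices. Hence we can greedily assign each $v$ to a suitable index so that every index receives at most $4r|U_0|/(\mu k)+1\le\sqrt{\eps_1}\,m$ vertices. If $v$ is assigned to $i\in Q\in\M$, then for each $j\in Q-i$ we add to $G'$ the edges of color $a(\{v\},U_j)$ between $v$ and $U_j$. There are at least $4dm$ of them. Let $V_i$ consist of $U_i$ and the vertices assigned to $i$.

Property \ref{G1} is now clear, and \ref{G2} follows from Fact~\ref{fact:reg}(3) and the degree bounds above. For \ref{G3}, every edge of $G'$ has deficiency at most $\rho r$. Consider a copy of $K_r$ as in \ref{G3}. If it avoids $U_0$, then its total deficiency is at most $\rho u(Q)\le\rho r^2/2$. Suppose instead that it contains a vertex $v\in U_0$, assigned to $i\in Q'\in\M$. All neighbors of $v$ lie in the sets $U_j$ with $j\in Q'-i$, so the clique has one vertex in each of them. Its total deficiency is therefore at most $\rho u(Q'-i+v)\le\rho r^2/2$. Now \ref{G3} follows from \eqref{eq:rho}.
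\end{proof}

\subsection{Proof of Lemma~\ref{lem:H}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:H}}]
Choose $\beta\ll\lambda\ll\kappa\ll\frac1K$ and write $n_i:=|V_i|$. Fix the bandwidth ordering and the coloring of $H$, with colors in $\{0,1,\dots,r\}$.

\medskip
\noindent\textbf{Step 1: a distribution on cheap sets.}
Let $c_i$ be the number of cheap sets containing $i$, and put
\[
y_i:=\frac{rn_i}n-(1-\gamma)\frac rk-\kappa c_i=(\gamma\pm2\eps)\frac rk.
\]
The distribution $\pi$ proportional to $(y_i)$ satisfies $0<\pi(i)\le(1+\mu/5)/k$. By \ref{G1}, $([k],u,\pi)$ is a cost system. Lemma~\ref{lem:frac} gives non-negative weights on the cheap sets whose sum at each $i$ is $y_i$. Add $\kappa$ to the weight of every cheap set, and a further $(1-\gamma)r/k$ to every member of $\M$. The resulting weights $\omega$ satisfy
\begin{equation}\label{eq:omega}
\omega(Q)\ge\kappa,\qquad\sum_{Q\ni i}\omega(Q)=\frac{rn_i}n,\qquad\sum_{Q\ni i,\ Q\notin\M}\omega(Q)\le(\gamma+\eps)\frac rk.
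\end{equation}
Summing the middle equation over $i$ shows that $\omega$ is a probability distribution.

\medskip
\noindent\textbf{Step 2: an approximate assignment.}
Cut the ordering of $H$ into \textit{blocks} of $\lceil\beta n\rceil$ consecutive vertices, the last possibly shorter. Every clique of $H$ lies within two consecutive blocks, and color $0$ occurs only in the first block. Group the blocks into \textit{segments}, each consisting of between $\lfloor\lambda/\beta\rfloor$ and $2\lfloor\lambda/\beta\rfloor$ consecutive blocks. There are at most $2/\lambda$ segments, and each has at most $3\lambda n$ vertices.

Independently for each segment, choose a cheap set according to $\omega$ and order it uniformly at random. For a cheap set $Q$ and $i\in Q$, let $X(Q,i)$ be the set of vertices $x$ of $H$ such that the segment of $x$ chose $Q$ and the color of $x$ is the position of $i$ in the chosen tuple. Each vertex of non-zero color lies in $X(Q,i)$ with probability $\omega(Q)/r$, and the variance of $|X(Q,i)|$ is at most $3\lambda n^2$. There are at most $k^r$ pairs $(Q,i)$. By Chebyshev's inequality, we can fix the choices so that
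\begin{equation}\label{eq:X}
|X(Q,i)|=\omega(Q)\frac nr\pm2\lambda^{1/3}n\qquad\text{for all }Q\text{ and }i\in Q.
\end{equation}

We now give a cheap tuple to each block. Take $Z\subseteq[k]$ as in Proposition~\ref{prop:avg}(2) and fix $z_0\in Z$. The first two blocks of $H$ receive the same ordering of $Z-z_0$. In each segment, all blocks except the first $k^r+2$ receive the tuple chosen by the segment. There are at most $k^r$ cheap tuples, so by Lemma~\ref{lem:conn} we can fill in the other blocks in such a way that consecutive tuples differ in at most one coordinate.

Define $\psi_0$ by sending each vertex of color $c\in[r]$ to the $c$th entry of the tuple of its block, and each vertex of color $0$ to $z_0$. Then $\psi_0$ satisfies \ref{H2}. Indeed, the vertices of a clique have distinct colors. If color $0$ is among them, the clique is mapped injectively into $Z$. Otherwise the tuples of its two blocks disagree on at most one of its colors, so it is mapped injectively into one of these two tuples.

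Let $T$ be the union of the first $k^r+3$ blocks and the last block of every segment. Then $|T|\le\lambda n$. If $x\notin T$, then $x$ and all its neighbors lie in the same segment and are mapped according to the tuple of that segment. By \eqref{eq:omega} and \eqref{eq:X},
\[
|\psi_0^{-1}(i)|=n_i\pm\lambda^{1/4}n\qquad\text{for every }i\in[k].
\]

\medskip
\noindent\textbf{Step 3: correcting the sizes.}
A \textit{swap from $i$ to $j$} is a triple $(Q,i,j)$ with $i\in Q$ and $j\notin Q$ such that $Q$ and $Q-i+j$ are both cheap. Any two indices are the first entries of two cheap tuples, because $\M$ covers $[k]$. Following the first entry along a shortest sequence given by Lemma~\ref{lem:conn}, we pass from one index to the other by at most $k^r$ swaps. Hence there is a list of at most $k^{r+1}\lambda^{1/4}n\le\lambda^{1/5}n$ swaps such that, if one vertex is moved from $i$ to $j$ for each listed swap $(Q,i,j)$, then every index $i$ receives exactly $n_i$ vertices.

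For each listed swap $(Q,i,j)$, choose a vertex of $X(Q,i)\setminus T$ and change its image from $i$ to $j$. Each of these sets has size at least $\kappa n/(2r)$, so we can choose the vertices to be distinct and pairwise non-adjacent. Let $D$ be the set of chosen vertices and let $\psi$ be the resulting map. Then \ref{H1} holds. Property \ref{H2} is preserved, since a clique meeting $D$ contains only one vertex of $D$ and is mapped injectively into the corresponding set $Q-i+j$.

Finally, let $W$ be the union of $T$, $D$ and all segments whose chosen set is not in $\M$. Then \ref{H3} holds. At most $2(\Delta+1)\lambda^{1/5}n$ vertices lie in $T\cup D\cup N_H(T\cup D)$. Every other vertex of $W\cup N_H(W)$ with image $i$ lies in $X(Q,i)$ for some $Q\notin\M$. So \ref{H4} follows from \eqref{eq:omega} and \eqref{eq:X}.
\end{proof}

\section{Concluding remarks}

Our results are asymptotic. It would be interesting to find the exact degree threshold in Theorem~\ref{thm:PS} for large $n$. For even $r$ and $t\ge\frac12$, a stability argument would have to treat both examples (a) and (c).

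It is also natural to ask about cliques of intermediate size. Can the embedding in Theorem~\ref{thm:main} be chosen so that, for every $2\le s\le r$, each copy of $K_s$ in $H$ has total deficiency less than $\frac s2(r-1)(1-t)$? Properties (ii) and (i) are the cases $s=2$ and $s=r$, so the answer is yes for $r\le3$. We do not know the answer for $r\ge4$.

\end{document}
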